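# A short proof of the Aronshtam–Linial theorem on the top homology of random complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aronshtam and Linial proved that the random complex $X_d(n,c/n)$ asymptotically almost surely has nonzero $d$-th homology, over any field, once $c$ exceeds an explicit constant $c_d^*$. We give a self-contained proof of about one page. We interpolate between the random boundary matrix and a random set of unit vectors, and bound the derivative of the expected rank by Harris's inequality. The proof uses no collapses, local tree approximation, fixed-point iteration or spectral theory.

## 1. Introduction

The Linial–Meshulam complex $X\sim X_d(n,p)$ has $n$ vertices and a complete $(d-1)$-skeleton, and contains each $d$-face independently with probability $p$. Fix $d\ge2$ and a field $\mathbb F$. Let $\beta_d$ be the unique root in $(0,1)$ of

$$-\ln(1-\beta)=\frac{(d+1)\beta}{d+1-d\beta},\tag{1}$$

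and put

$$c_d^*=\frac{-\ln(1-\beta_d)}{\beta_d^{\,d}},\qquad 
\Phi(c,\beta)=e^{-c\beta^d}-1+c\beta^d\Bigl(1-\frac{d\beta}{d+1}\Bigr).$$

**Theorem** (Aronshtam–Linial [1]). *Let $c>c_d^*$ and $X\sim X_d(n,c/n)$. Then $H_d(X;\mathbb F)\ne0$ with probability tending to $1$ as $n\to\infty$. More precisely, $\Phi(c,\beta_d)>0$, and for every $\varepsilon>0$, with probability tending to $1$,*

$$\dim H_d(X;\mathbb F)\ \ge\ \bigl(\Phi(c,\beta_d)-\varepsilon\bigr)\binom nd .$$

Section 2 contains the whole proof. The statement in [1] also includes numerical values and large-$d$ expansions of $\beta_d$ and $c_d^*$. Section 3 derives these, along with the uniqueness of $\beta_d$, and corrects one of the expansions.

### Previous results and proofs

Kozlov [6] showed that the threshold has order $1/n$. Aronshtam, Linial, Łuczak and Meshulam [2] proved nonvanishing above a larger constant than $c_d^*$.

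The proof in [1] collapses $X$ in phases and approximates the neighbourhood of a face by a Poisson tree. It derives a recursion for rooted collapse on that tree and identifies the fixed point to which the recursion converges. It then counts the surviving faces. For concentration, it bounds the effect of a single face on the whole collapse process.

Linial and Peled [7] showed that $c_d^*$ is sharp over $\mathbb R$ and determined the real Betti numbers, using spectral measures of the Poisson tree. Their survey [8] gives a streamlined account, again based on the Poisson tree and rooted collapse. Mészáros [9] recovered their formula from a general rank theorem for locally convergent matrices. All the proofs of the Theorem that I know pass through the local limit of $X$.

### What is new

The contribution is the proof. It replaces the local analysis by one inequality for the expected rank, which holds for every $n$ and has no error term.

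The argument is an instance of the interpolation method from spin glass theory (Guerra [4]). Coja-Oghlan and Gao, and then Coja-Oghlan, Ergür, Gao, Hetterich and Rolvien [3], used that method to bound the rank of sparse random matrices with prescribed degrees. In their models the nonzero positions of a vector are chosen at random, almost independently. This fails for a boundary matrix, where the positions must be the facets of one simplex.

The new observation is that independence is not needed. Positive correlation suffices, and Harris's inequality supplies it.

## 2. Proof of the Theorem

### 2.1 Two standard facts

Let $\xi_1,\dots,\xi_m$ be independent $\{0,1\}$-valued random variables with means $p_1,\dots,p_m$.

* **Harris's inequality** [5]. Increasing events $A_1,\dots,A_k$ satisfy $\Pr(A_1\cap\dots\cap A_k)\ge\prod_j\Pr(A_j)$.
* **Variance bound** (a case of the Efron–Stein inequality). If changing one coordinate changes $f(\xi_1,\dots,\xi_m)$ by at most $1$, then $\operatorname{Var}f\le\sum_i p_i$.

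For completeness, here is a proof of both. Let $\Delta_if$ be the average of $f|_{\xi_i=1}-f|_{\xi_i=0}$ over $\xi_{i+1},\dots,\xi_m$. It is a function of $\xi_1,\dots,\xi_{i-1}$. Revealing the variables in order gives $f-\mathbb Ef=\sum_i(\xi_i-p_i)\Delta_if$, and hence

$$\operatorname{Cov}(f,g)=\sum_i p_i(1-p_i)\,\mathbb E[\Delta_if\,\Delta_ig].$$

Taking $g=f$ gives the variance bound. If $f$ and $g$ are increasing, every term is nonnegative, and Harris's inequality follows by induction on $k$.

### 2.2 The expected rank

Throughout, $\tau$ ranges over all $(d-1)$-faces and $\sigma$ over all $d$-faces on the $n$ vertices. Their numbers are

$$N=\binom nd,\qquad M=\binom n{d+1}=\frac{n-d}{d+1}\,N.$$

Let $(e_\tau)$ be the standard basis of $\mathbb F^N$. The boundary $\partial\sigma$ is a signed sum of the $d+1$ vectors $e_\tau$ with $\tau\subset\sigma$. Let $f_d(X)$ be the number of $d$-faces of $X$, and let $r(X)$ be the dimension of the span of their boundaries. Since $H_d(X;\mathbb F)$ is the kernel of the boundary map,

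$$\dim H_d(X;\mathbb F)=f_d(X)-r(X).\tag{2}$$

**Lemma.** *Let $n>d$, $s\ge0$, $a=(n-d)s$ and $X\sim X_d(n,1-e^{-s})$. For every $\beta\in[0,1]$,*

$$\mathbb E\,r(X)\le Ms-N\,\Phi(a,\beta).$$

*Proof.* For $x,y\ge0$, select each vector $\partial\sigma$ with probability $1-e^{-x}$ and each vector $e_\tau$ with probability $1-e^{-y}$, all independently. Let $W$ be the span of the selected vectors, and let $R(x,y)=\mathbb E\dim W$. This is a polynomial in $e^{-x}$ and $e^{-y}$, and

$$R(s,0)=\mathbb E\,r(X),\qquad R(0,y)=N(1-e^{-y}).$$

*Step 1: the derivatives of $R$.* This is the usual Margulis–Russo computation. Give one vector $v$ its own selection probability $1-e^{-z}$, and let $W'$ be the span of the other selected vectors. Then

$$\mathbb E\dim W=\mathbb E\dim W'+(1-e^{-z})\Pr(v\notin W').$$

The derivative in $z$ is $e^{-z}\Pr(v\notin W')=\Pr(v\notin W)$. By the chain rule,

$$\frac{\partial R}{\partial x}=\sum_\sigma\Pr(\partial\sigma\notin W),\qquad 
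\frac{\partial R}{\partial y}=\sum_\tau\Pr(e_\tau\notin W).$$

*Step 2: positive correlation.* A permutation of the vertices permutes the vectors $e_\tau$, and the vectors $\partial\sigma$, up to sign. So $b=b(x,y)=\Pr(e_\tau\in W)$ does not depend on $\tau$.

The events $\{e_\tau\in W\}$ are increasing. If they hold for all $d+1$ facets $\tau$ of $\sigma$, then $\partial\sigma\in W$. Harris's inequality therefore gives $\Pr(\partial\sigma\in W)\ge b^{d+1}$, so

$$\frac{\partial R}{\partial x}\le M(1-b^{d+1}),\qquad \frac{\partial R}{\partial y}=N(1-b).\tag{3}$$

*Step 3: interpolation.* Move along the segment $(x,y)=\bigl(ts,\,(1-t)a\beta^d\bigr)$, $0\le t\le1$. By (3) and the identity $Ms=Na/(d+1)$,

$$\frac{\mathrm dR}{\mathrm dt}\ \le\ Na\Bigl[\frac{1-b^{d+1}}{d+1}-\beta^d(1-b)\Bigr]\ \le\ Na\Bigl[\frac{1-\beta^{d+1}}{d+1}-\beta^d(1-\beta)\Bigr].$$

The second inequality holds because the first bracket, as a function of $b\in[0,1]$, has derivative $\beta^d-b^d$ and so is largest at $b=\beta$. The last expression does not depend on $t$. Integrating,

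$$R(s,0)\ \le\ N(1-e^{-a\beta^d})+\frac{Na}{d+1}-Na\beta^d\Bigl(1-\frac{d\beta}{d+1}\Bigr)\ =\ Ms-N\Phi(a,\beta).\qquad\square$$

### 2.3 Conclusion

Let $p=c/n$, $X\sim X_d(n,p)$ and $h=\dim H_d(X;\mathbb F)$. Fix $\beta\in[0,1]$ and apply the Lemma with $s=-\ln(1-p)=p+O(n^{-2})$. Then $a\to c$ and $M(s-p)=O(N/n)$, so (2) gives

$$\mathbb Eh\ \ge\ N\Phi(a,\beta)-M(s-p)\ =\ \bigl(\Phi(c,\beta)+o(1)\bigr)N.$$

Adding one $d$-face increases $h$ by $0$ or $1$, so $\operatorname{Var}h\le Mp=O(N)$. By Chebyshev's inequality, for every $\varepsilon>0$,

$$\Pr\bigl(h<(\Phi(c,\beta)-\varepsilon)N\bigr)=O(1/N).\tag{4}$$

It remains to show that $\Phi(c,\beta)>0$ when $\beta=\beta_d$ and $c>c_d^*$. Put $z=c\beta^d$ and $z_*=c_d^*\beta^d=-\ln(1-\beta)$, so that $z>z_*>0$. Equation (1) says that

$$1-\frac{d\beta}{d+1}=\frac{\beta}{z_*}=\frac{1-e^{-z_*}}{z_*}.$$

Therefore

$$\Phi(c,\beta_d)=z\Bigl(\frac{1-e^{-z_*}}{z_*}-\frac{1-e^{-z}}{z}\Bigr)>0,$$

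because $(1-e^{-z})/z=\int_0^1e^{-zt}\,\mathrm dt$ is strictly decreasing in $z$. Together with (4), this proves the Theorem. $\blacksquare$

## 3. The constants

**Existence and uniqueness of $\beta_d$.** Write $k=d+1$ and $g(\beta)=-\ln(1-\beta)-k\beta/(k-d\beta)$. Then $g(0)=0$, $g(\beta)\to\infty$ as $\beta\uparrow1$, and

$$g'(\beta)=\frac1{1-\beta}-\frac{k^2}{(k-d\beta)^2}=\frac{\beta\,(d^2\beta-d^2+1)}{(1-\beta)(k-d\beta)^2}.$$

So $g$ strictly decreases on $[0,1-d^{-2}]$ and strictly increases afterwards. It has exactly one root $\beta_d$ in $(0,1)$, and $\beta_d>1-d^{-2}$.

**Small $d$.** The function $g$ changes sign on $[0.8834139,\,0.8834140]$ for $d=2$, and on $[0.9724984,\,0.9724985]$ for $d=3$. Thus, to the digits shown,

$$\beta_2=0.883414,\quad c_2^*=2.75381,\qquad \beta_3=0.972498,\quad c_3^*=3.90708.$$

**Large $d$.** Put $u=1-\beta_d<d^{-2}$. Equation (1) reads $-\ln u=k(1-u)/(1+du)$, or equivalently

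$$u=e^{-k}\exp\Bigl(\frac{k^2u}{1+du}\Bigr).$$

Since $k^2u<9/4$, this gives $u=O(e^{-k})$. The argument of $\exp$ therefore tends to $0$ as $d\to\infty$. Hence $u\sim e^{-k}$, and that argument is $(1+o(1))k^2e^{-k}$. It follows that

$$\beta_d=1-e^{-(d+1)}-(1+o(1))(d+1)^2e^{-2(d+1)}.$$

Finally,

$$c_d^*=\frac{k(1-u)^{1-d}}{1+du}=k\bigl(1-u+O(k^2u^2)\bigr)=(d+1)-(d+1)e^{-(d+1)}+O(d^3e^{-2d}).\tag{5}$$

**A correction.** The 2012 arXiv text of [1] prints the expansion of $c_d^*$ with coefficient $d^2+d+1$ in place of the second $d+1$, and with error term $O(d^2e^{-2d})$. The computation above shows that the printed form is incompatible with the definition of $c_d^*$. Formula (5) agrees with the expansion stated in [7, 8]. The constant $c_d^*$ itself is exactly the one defined in [1].

## 4. Remarks

Neither remark is needed for the proof.

**The Lemma is asymptotically sharp.** For $c>c_d^*$, let $t$ be the smallest positive root of $t=e^{-c(1-t)^d}$. Inequality (4) holds for every $\beta\in[0,1]$, and

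$$\Phi(c,1-t)=ct(1-t)^d+\frac{c}{d+1}(1-t)^{d+1}-(1-t).$$

Linial and Peled [7] proved that $\dim H_d(X;\mathbb R)/N$ converges in probability to this number. So the argument gives the lower half of their formula over every field. It does not give their matching upper bound, which is not part of the theorem of [1].

**The failure probability is exponentially small.** In the notation of Section 2.1, $0\le\Delta_ih\le1$. For $w\ge0$,

$$\mathbb E\,e^{-w(\xi_i-p)}\le e^{p(e^{-w}-1+w)}\le e^{pw^2/2}.$$

Applying this conditionally with $w=\theta\Delta_ih$, one variable at a time, gives $\mathbb E\,e^{-\theta(h-\mathbb Eh)}\le e^{Mp\theta^2/2}$ for $\theta\ge0$. For $c>c_d^*$, Markov's inequality with $\theta=\mathbb Eh/(Mp)$ yields

$$\Pr\bigl(H_d(X;\mathbb F)=0\bigr)\le \exp\Bigl(-\frac{(\mathbb Eh)^2}{2Mp}\Bigr)=e^{-\Omega(n^d)}.$$

The order of the exponent is optimal, since $X$ has no $d$-faces with probability $e^{-\Theta(n^d)}$. The bound obtained in [1] is $e^{-\Omega(n^{d-1})}$.
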